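\documentclass[reqno,11pt,openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Di}{\slashed{D}}
\newcommand{\di}{{\slashed{\partial}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\numberwithin{equation}{chapter}
\numberwithin{section}{chapter}
\renewcommand{\thechapter}{\Alph{chapter}}

\begin{document}

\begin{center}
{\LARGE\bfseries Caustics and revivals along topological interfaces}
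\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\textsc{Abstract.}
We consider semiclassical $2\times2$ systems on $\R^2$ whose eigenvalues cross conically along a curve. Drouot proved that, for short times, a wavepacket launched on this curve is the sum of an edge state of amplitude $h^{-1/2}$ and a dispersive wave of amplitude $h^{-1/4}$.

We find the optimal exponent for the dispersive wave at every time. The bound $h^{-1/4}$ holds before the first conjugate time of an explicit ODE and fails at all later times. It is then replaced by $h^{-1/3}$, except on a closed set of times of Hausdorff dimension zero, where the exponent is given by the order of a caustic.

For domain walls we also reach times of order $h^{-1/2}$, the range of a conjecture of Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson. We prove their estimate for walls of constant slope, including closed interfaces. For variable slope we show that it is false, but that it always holds after averaging over unit time intervals. In the counterexample, a wavepacket disperses and then reassembles upstream of its starting point.
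\end{quote}

\tableofcontents

\chapter{Introduction}

\section{Overview}

Let $\Di$ be the semiclassical Weyl quantization of $\di=p_1\sigma_1+p_2\sigma_2+p_3\sigma_3$, where the $p_j$ are real functions on $\R^2\times\R^2$ and the $\sigma_j$ are the Pauli matrices. This paper concerns the equation
\begin{equation}\label{eq:main}
(hD_t+\Di)\Psi_t=0,\qquad D_t=-i\p_t,
\end{equation}
for initial states located on the curve $\Gamma=\di^{-1}(0)$, which models an interface between two topological insulators. Following \cite{D22}, a \emph{wavepacket} at $(x_\star,\xi_\star)$ is a function
\[
\frac{e^{i\theta_h+\frac ih\xi_\star\cdot(x-x_\star)}}{\sqrt h}\,A\Big(\frac{x-x_\star}{\sqrt h}\Big),\qquad \theta_h\in\R,
\]
whose \emph{profile} $A\in\SSS(\R^2,\C^2)$ does not depend on $h$. It \emph{points along} a line of $\C^2$ if $A$ takes values in that line.

The main theorem of Drouot \cite[Theorem A.2]{D22} states that if $\Psi_0$ is a wavepacket at a point of $\Gamma$, then for sufficiently small $t>0$,
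\begin{equation}\label{eq:drouot}
\Psi_t=\Phi_t+O_{L^\infty}(h^{-1/4})+O_{L^2}(h^{1/4}).
\end{equation}
The edge state $\Phi_t$ is a wavepacket that moves along $\Gamma$ in a fixed direction. The theorem covers all $t>0$ when $\Gamma$ and its projection to $\R^2$ are homeomorphic to $\R$ and a symplectic invariant $\lambda$ is constant along $\Gamma$. It leaves open whether the restriction on time is needed in general.

We show that it is needed, and we find what replaces \eqref{eq:drouot}. There is a time $T_\star\in(0,\infty]$, determined by $\lambda$ and the starting point, with the following properties.
\begin{itemize}
\item For $0<t<T_\star$, \eqref{eq:drouot} holds, even without the $L^2$ remainder.
\item For every $t\ge T_\star$, \eqref{eq:drouot} fails for some initial wavepacket.
\item For $t\ge T_\star$ outside a closed set of Hausdorff dimension zero, $\Psi_t=\Phi_t+O_{L^\infty}(h^{-1/3})$, and $1/3$ is optimal.
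\end{itemize}
Theorem \ref{thm:main} gives the optimal exponent at the remaining times as well.

\section{An example: domain walls}

The basic example is
\begin{equation}\label{eq:wall}
\Di=hD_1\sigma_1+hD_2\sigma_2+m(x)\sigma_3,\qquad m\in C_b^\infty(\R^2,\R),\qquad \inf_{m^{-1}(0)}|\nabla m|>0.
\end{equation}
Here $\Gamma=m^{-1}(0)\times\{0\}$ and $\lambda=|\nabla m|^{1/2}$. The center of $\Phi_t$ solves $\dot x_t=\nabla m(x_t)^\perp/|\nabla m(x_t)|$, where $\perp$ is the counterclockwise rotation by $\pi/2$. Let $\gamma$ be the component of $m^{-1}(0)$ through $x_0$. When $\gamma$ is a loop, our results show that \eqref{eq:drouot} holds for all times and all profiles if and only if $x_0$ maximizes $|\nabla m|$ on $\gamma$.

For \eqref{eq:wall}, Bal, Becker, Drouot, Fermanian Kammerer, Lu and Watson proposed an estimate that is uniform in time: there should be $\beta<3/4$ such that
\begin{equation}\label{eq:conj}
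\Psi_t=\Phi_t+O_{L^2}\big(h^{1/2}\lr t\big)+O_{L^\infty}\big(h^{-\beta}\lr t^{-1/2}\big),\qquad h\in(0,1],\quad t>0,
\end{equation}
where $\lr t=(1+t^2)^{1/2}$. For Gaussian profiles and $|\nabla m|=1$ on $m^{-1}(0)$, this is \cite[Conjecture 1]{BB}. General profiles and slopes are the subject of \cite[Conjecture 2]{BB}, which is recorded as open in \cite{D22}; we study that case in the form \eqref{eq:conj}. The difficulty lies at times close to $h^{-1/2}$, where the trivial amplitude bound $h^{-1/2}$ corresponds to $\beta=3/4$.

\begin{theorem}\label{thm:wall}
Let $\Di$ be given by \eqref{eq:wall} and let $\Psi_0$ be a wavepacket at $(x_0,0)\in\Gamma$. Uniformly in $h\in(0,1]$ and $t\ge0$,
\begin{equation}\label{eq:long}
\Psi_t=\Phi_t+R_t+O_{L^2}\big(h^{1/2}\lr t\big),\qquad \|R_t\|_{L^\infty}\le Ch^{-1/2}.
\end{equation}
Moreover:

(i) For every $t\ge0$, $\ \big(\int_t^{t+1}\|R_\tau\|_{L^\infty}^4\,d\tau\big)^{1/4}\le Ch^{-3/8}$.

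(ii) Suppose that $|\nabla m|$ is constant on $\gamma$. If $\gamma$ is unbounded, then $\|R_t\|_{L^\infty}\le Ch^{-1/4}t^{-1/2}$. If $\gamma$ is a loop, then $\|R_t\|_{L^\infty}\le Ch^{-5/12}$ for $1\le t\le h^{-1/2}$.

(iii) There is a wall $m$ with $m^{-1}(0)=\R\times\{0\}$ and $x_t=(t,0)$ for which \eqref{eq:conj} fails for every $\beta<3/4$, even for a Gaussian profile. For this wall, some nonzero wavepacket centered at $x=(0,0)$ evolves at time $\pi$ into a wavepacket centered at $x=(-1,0)$, up to $O_{L^2}(h^{1/2})$.
\end{theorem}

For $t\ge h^{-1/2}$ the $L^2$ remainder in \eqref{eq:conj} absorbs everything, and for $t\le h^{-1/2}$ we have $1\le Ch^{-1/4}\lr t^{-1/2}$. Hence (ii) proves \cite[Conjecture 1]{BB}, with $\beta=2/3$. By (iii), the hypothesis of constant slope cannot be dropped. By (i), it can be dropped, with $\beta=5/8$, if the last remainder in \eqref{eq:conj} is measured in $L^4([t,t+1];L^\infty)$. We do not claim that these two values of $\beta$ are optimal.

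\section{General result}

\subsection{Assumptions and definitions}
We assume that $\nabla^2p_j\in C_b^\infty(\R^4)$ and that:
\begin{itemize}
\item[$(\mathcal A_1)$] $dp_1,dp_2,dp_3$ are linearly independent at each point of $\Gamma$;
\item[$(\mathcal A_2)$] the projection $(x,\xi)\mapsto x$ restricts to an immersion of $\Gamma$.
\end{itemize}
These are the hypotheses of \cite{D22}, except that the projection is an embedding there. With $\{f,g\}=H_fg=\p_\xi f\cdot\p_xg-\p_xf\cdot\p_\xi g$, set
\[
M=\frac1{2i}\{\di,\di\}=\{p_2,p_3\}\sigma_1+\{p_3,p_1\}\sigma_2+\{p_1,p_2\}\sigma_3 .
\]
We recall the following from \cite[\S A.3]{D22}. On $\Gamma$, the matrix $M$ has eigenvalues $\pm\lambda^2$ with $\lambda>0$, and eigenlines $\LL^\pm$. The vector field $V=-\operatorname{Tr}(MH_\di)/(2\lambda^2)$ is tangent to $\Gamma$ and complete. We fix $(x_0,\xi_0)\in\Gamma$, let $(x_s,\xi_s)$, $s\in\R$, be the integral curve of $V$ through it, and write $\lambda(s)=\lambda(x_s,\xi_s)$.

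The dispersive wave is governed by the solution $X(t,v)$ of
\begin{equation}\label{eq:ode}
\ddot X+(1-\dot X^2)\,\ell'(X)=0,\qquad X(0,v)=0,\quad \dot X(0,v)=v\in[-1,1],\qquad \ell=\log\lambda .
\end{equation}
It exists for all times and satisfies $|\dot X|\le1$, because of the conservation law
\begin{equation}\label{eq:energy}
1-\dot X^2=(1-v^2)\,\lambda(X)^2/\lambda(0)^2 .
\end{equation}
The graphs of $X(\cdot,v)$ are the causal geodesics of the metric $\lambda(s)^2(ds^2-dt^2)$ that leave the origin. The edge state follows the light ray $X(t,1)=t$.

For $t>0$, the \emph{order} of $v$ is the least $j\ge1$ with $\p_v^jX(t,v)\ne0$, or $\infty$ if there is none. We define
\[
k(t)=\max\{\text{order of }v:\ v\in[-1,1]\},\qquad T_\star=\inf\{t>0:\ k(t)\ge2\}.
\]
The maximum exists in $\{1,2,\dots,\infty\}$, since the sets where the order exceeds $j$ are compact and nested.

\subsection{Main result}

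\begin{theorem}\label{thm:main}
Assume $(\mathcal A_1)$--$(\mathcal A_2)$, and let $\Psi_t$ solve \eqref{eq:main} with $\Psi_0$ a wavepacket at $(x_0,\xi_0)$. There are wavepackets $\Phi_t$ at $(x_t,\xi_t)$, pointing along $\LL^-_{x_t,\xi_t}$, such that for every $t>0$, as $h\to0$,
\begin{equation}\label{eq:sharp}
\Psi_t=\Phi_t+O_{L^\infty}\Big(h^{-\frac12+\frac1{2k(t)+2}}\Big).
\end{equation}
Moreover:

(i) If $\Psi_0$ points along $\LL^+_{x_0,\xi_0}$, then $\Phi_t=0$.

(ii) For $t$ outside a countable set independent of the profile, $\Psi_t=\Phi_t+o_{L^\infty}(h^{-1/2})$.

(iii) The exponent is optimal at every time. Given $t>0$, there is a wavepacket $\Psi_0$ at $(x_0,\xi_0)$ such that, for each integer $1\le j\le k(t)$, there is no decomposition
\[
\Psi_t=\Phi+o_{L^\infty}\big(h^{-\frac12+\frac1{2j+2}}\big)+o_{L^2}\big(h^{\frac1{4j+4}}\big)
\]
in which $\Phi$ takes values in $\LL^-_{x_t,\xi_t}$.
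\end{theorem}

The remainder in \eqref{eq:sharp} is $O(h^{-1/4})$ if $k(t)=1$ and $O(h^{-1/3})$ if $k(t)=2$. By (iii) with $j=2$, the estimate \eqref{eq:drouot} holds for all profiles exactly when $k(t)=1$. The claims of the overview therefore follow from the next result.

\begin{theorem}\label{thm:k}
We have $T_\star>0$, and:

(i) $k(t)=1$ if and only if $t<T_\star$.

(ii) The set $\{t>0:k(t)\ge3\}$ is closed and has Hausdorff dimension zero.

(iii) If $\lambda(0)=\sup_s\lambda(s)$, then $T_\star=\infty$. If $\lambda(s)>\lambda(0)$ for some $s<0$ and for some $s>0$, then $T_\star<\infty$. In particular, on a closed component of $\Gamma$, $T_\star=\infty$ if and only if $\lambda$ is maximal at $(x_0,\xi_0)$.
\end{theorem}

\section{Organization of the paper}

\begin{itemize}
\item[\textbf{1.}] \textbf{Reduction.} In Chapter \ref{ch:B} we bring $\Di$ to a normal form along an arbitrarily long arc of $\Gamma$. We use only changes of coordinates and gauge, so $L^\infty$ bounds transfer directly.
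\item[\textbf{2.}] \textbf{Parametrix.} In Chapter \ref{ch:C} we solve the reduced equation on any bounded time interval, with a complex phase that stays regular at caustics.
\item[\textbf{3.}] \textbf{Estimates.} In Chapter \ref{ch:D} we study \eqref{eq:ode} and prove Theorems \ref{thm:main} and \ref{thm:k}.
\item[\textbf{4.}] \textbf{Long times.} In Chapter \ref{ch:E} we prove Theorem \ref{thm:wall}.
\end{itemize}

\section{Connections with existing results}

The edge state was constructed in \cite{BB} for \eqref{eq:wall}, in \cite{BBD} with a magnetic field, and in \cite{D22} for general symbols. We take from \cite{D22} the invariants $M,\lambda,V$, the decomposition into Hermite blocks, and the idea of compactifying the momentum variable.

The closest work on the dispersive part is that of Bal \cite{B22}. For differential operators with a domain wall, he builds parametrices with real phases in tubular coordinates, valid essentially for $t\ll h^{-1/2}$, for data that meet no turning point. The bound for unbounded $\gamma$ in Theorem \ref{thm:wall}(ii) is essentially contained there. Caustics are excluded from both \cite{B22} and \cite{D22}. Vacelet \cite{V24} proved that, for \eqref{eq:wall} with a non-compact interface, two-scale semiclassical measures follow the Hamiltonian flows of the bands \eqref{eq:bands} for all times. This describes weak limits of densities rather than amplitudes. Tubular coordinates for this problem appear earlier in \cite{TK}. More recently, Erdo\u gan, Kraisler and Sagiv \cite{EKS} proved decay estimates for translation-invariant walls, and Frantz and Vacelet \cite{FV} followed the edge state near multiple and singular interfaces.

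Several of our tools are classical. Complex phases that are global in time go back to \cite{HK,LSV}. The relation between the type of a caustic and the size of an oscillatory integral is developed in \cite{Du}. The use of short-time dispersion to get Strichartz estimates follows \cite{BGT}. The counterexample rests on the well-known refocusing of timelike geodesics in anti-de Sitter space.

\chapter{Reduction near the crossing curve}\label{ch:B}

\section{Setting and main results}

From now on $\e=\sqrt h$ is small. We begin with a normal form for the symbol.

\begin{lemma}\label{lem:coord}
There are smooth maps $U:\R\to SU(2)$, $w:\R\to\R^2$, $\mu:\R\to\R$ and $\chi:\R^2\to\R$, with $\det(\dot x_s,w(s))>0$ and $\chi(0)=0$, such that the following holds. Set
\[
F(s,r)=x_s+rw(s),\qquad \kappa(s,r,\rho)=\big(F,\,(dF^\top)^{-1}(\rho+\nabla\chi)\big),\qquad \Sigma=\sigma_3+\lambda\mu\sigma_1 .
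\]
Then $\kappa(s,0,0)=(x_s,\xi_s)$ and, locally uniformly in $s$,
\begin{equation}\label{eq:nf}
U(s)^*\,\di\circ\kappa(s,r,\rho)\,U(s)=\rho_1\Sigma(s)+\lambda(s)(r\sigma_1+\rho_2\sigma_2)+O(r^2+|\rho|^2).
\end{equation}
\end{lemma}

Fix any $T>0$. Let $I=[-T-2,T+2]$ and let $\psi\in C_0^\infty(I)$ equal $1$ on $[-T-1,T+1]$. By compactness, there is $r_0>0$ such that $F$ is a diffeomorphism on $I'\times[-r_0,r_0]$ for every interval $I'\subset I$ of length at most $r_0$. Let $\vartheta\in C_0^\infty(-r_0,r_0)$ equal $1$ near $0$. For $u(s,y)$ supported in $I\times\R$, define
\begin{equation}\label{eq:T}
\TT u(x)=\frac1\e\sum_{F(s,r)=x}\vartheta(r)\,|\det dF|^{-1/2}\,e^{i\chi(s,r)/h}\,U(s)\,u\Big(s,\frac r\e\Big).
\end{equation}
The number of nonzero terms is bounded, so
\begin{equation}\label{eq:Tbounds}
\|\TT u\|_{L^\infty}\le C\e^{-1}\|u\|_{L^\infty},\qquad \|\TT u\|_{L^2}\le C\e^{-1/2}\|u\|_{L^2}.
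\end{equation}

Let $\BB$ be the space of $\e$-dependent functions $u$, supported in $I\times\R$, such that each $y^aD_y^b(\e D_s)^cu$ is bounded uniformly in $\e$. A \emph{polynomial operator} is a finite sum $P=\sum f_{abc}(s)y^aD_y^b(\e D_s)^c$ with smooth matrix coefficients. Its symbol $P(s,\eta)$ is the operator in $y$ obtained by replacing $\e D_s$ with $\eta$. The model operator is
\[
P_0=\Sigma(s)\,\e D_s+\lambda(s)K,\qquad K=y\sigma_1+D_y\sigma_2=\begin{bmatrix}0&y-\p_y\\ y+\p_y&0\end{bmatrix}.
\]

\begin{theorem}\label{thm:red}
There are polynomial operators $P_1,P_2,\dots$ such that for every $N$ and $u\in\BB$,
\[
\Di\TT u=\e\,\TT\sum_{j<N}\e^jP_ju+O_{L^2}(\e^N).
\]
The operator $W(s,\eta)=P_1(s,\eta)+\frac i2\Sigma'(s)$ is symmetric on $\SSS(\R,\C^2)$.
\end{theorem}

We call a function of $x$ \emph{negligible} if it is both $O_{L^2}(\e)$ and $O_{L^\infty}(1)$.

\begin{lemma}\label{lem:wp}
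For $|s_0|\le T$ there is a real quadratic form $q$ such that the $L^2$-unitary automorphism $B_{s_0}$ of $\SSS(\R^2,\C^2)$ given by
\[
(B_{s_0}a)\big(dF(s_0,0)z\big)=|\det dF(s_0,0)|^{-1/2}e^{iq(z)}U(s_0)a(z)
\]
has the following property. The wavepacket at $(x_{s_0},\xi_{s_0})$ with profile $B_{s_0}a$ and phase $\theta_h=\chi(s_0,0)/h$ differs from
\[
\TT\Big[\psi(s)\,a^\e\Big(\frac{s-s_0}\e,y\Big)\Big]
\]
by $O_{L^2\cap L^\infty}(\e^\infty)$ for some family $a^\e=a+O_\SSS(\e)$, and by a negligible function for every such family.
\end{lemma}

\section{The symbol}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
1. Choose a smooth $U(s)$ with $U^*M(x_s,\xi_s)U=-\lambda^2\sigma_3$. For fixed $s$, write $U(s)^*\di\,U(s)=\sum q_j\sigma_j$. At the point $(x_s,\xi_s)$, the definitions of $M$ and $V$ give
\begin{equation}\label{eq:brackets}
\{q_1,q_2\}=-\lambda^2,\qquad \{q_2,q_3\}=\{q_3,q_1\}=0,\qquad V=H_{q_3}.
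\end{equation}
Thus $V\ne0$, and $\nabla_\xi q_3=\dot x_s\neq0$ by $(\mathcal A_2)$. The three vectors $\nabla_\xi q_j$ span $\R^2$, since otherwise $\Gamma$ would have a vertical tangent. Hence $\det(\dot x_s,\nabla_\xi q_1)$ and $\det(\dot x_s,\nabla_\xi q_2)$ do not both vanish.

Multiplying $U$ on the right by $e^{i\theta\sigma_3}$ rotates the pair $(q_1,q_2)$ and preserves \eqref{eq:brackets}. As $\R$ is simply connected, a smooth choice of $\theta(s)$ makes the first determinant zero and the second positive. We define $\mu$ and $w$ by $\nabla_\xi q_1=\lambda\mu\dot x_s$ and $\nabla_\xi q_2=\lambda w$.

2. Take first $\chi=\int_0^s\xi_\tau\cdot\dot x_\tau\,d\tau+r\,\xi_s\cdot w(s)$. Then $\kappa$ is a local symplectomorphism and $\kappa(s,0,0)=(x_s,\xi_s)$. In the coordinates $(s,r,\rho)$, the $q_j$ vanish on $\{r=0,\rho=0\}$. By Step 1, at $(s,0,0)$,
\[
dq_1=\lambda\mu\,d\rho_1+c_1dr,\qquad dq_2=\lambda\,d\rho_2+c_2dr,\qquad dq_3=d\rho_1+c_3dr,
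\]
for some smooth $c_j(s)$. Now \eqref{eq:brackets} forces $c_1=\lambda$ and $c_3=0$. Subtracting $c_2r^2/(2\lambda)$ from $\chi$ removes $c_2$ and leaves the other coefficients unchanged. This gives \eqref{eq:nf}.
\end{proof}

\section{Quantization}

\begin{proof}[Proof of Theorem \ref{thm:red}]
1. The operators $P_j$ will be given by local formulas. By a partition of unity in $s$, we may therefore assume that $F$ is injective on the relevant support. Then $\TT u=\e^{-1}e^{i\tilde\chi/h}f$, where $f$ is supported in a fixed compact set, all $(\e\p)^\alpha f$ are bounded, and the real function $\tilde\chi\in C_0^\infty$ equals $\chi\circ F^{-1}$ near that set. A shift of $\xi$ in the Weyl formula gives
\[
e^{-i\tilde\chi/h}\Di\big(e^{i\tilde\chi/h}f\big)(x)=\frac1{(2\pi\e)^2}\iint e^{-iz\cdot\xi/\e}\,c(x,x+\e z,\xi)f(x+\e z)\,dz\,d\xi,
\]
where $c(x,x',\xi)=\di\big(\frac{x+x'}2,\ \xi+\int_0^1\nabla\tilde\chi(x'+\theta(x-x'))d\theta\big)$.

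At distance at least $1$ from the support of $f$, integration by parts in $\xi$ shows that this is $O(\e^\infty\lr x^{-\infty})$. For bounded $x$, all $(z,\xi)$-derivatives of the amplitude are $O(\lr\xi^2)$. Quadratic stationary phase \cite[Theorem 4.17]{Z} then gives
\[
\sum_{|\alpha|\le N}\frac1{\alpha!}(hD_{x'})^\alpha\big[\p_\xi^\alpha c(x,x',0)f(x')\big]_{x'=x}+O(\e^{N+1}).
\]

2. Pass to the coordinates $(s,r)$ and conjugate by $|\det dF|^{-1/2}U$. The sum becomes a differential operator $\sum h^jc_{j\alpha}(s,r)(hD_{s,r})^\alpha$, in which $\sum c_{0\alpha}\rho^\alpha$ is the Taylor polynomial at $\rho=0$ of the left side of \eqref{eq:nf}. Substitute $r=\e y$, $hD_r=\e D_y$, $hD_s=\e\cdot\e D_s$, and expand the coefficients at $r=0$. Derivatives of $\vartheta$ contribute $O(\e^\infty)$, since $u$ decays rapidly in $y$. This gives the expansion, and its first term is $\e P_0$ by \eqref{eq:nf}.

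3. Let $u=e^{is\eta/\e}f(s)g(y)$, with $f$ real and of small support, and $g\in\SSS(\R,\C^2)$. The number $\lr{\TT u,\Di\TT u}$ is real, and it equals $\lr{u,(P_0+\e P_1)u}+O(\e^2)$. The coefficient of $\e$ is
\[
\int\big(f^2\lr{g,P_1(s,\eta)g}-iff'\lr{g,\Sigma g}\big)ds=\int f^2\lr{g,W(s,\eta)g}\,ds .
\]
It is real for all such $f$ and $g$, so $W$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wp}]
Up to $O(\e^\infty)$, we may cut off the wavepacket to the image under $F$ of a small neighborhood of $(s_0,0)$. Write $(s,r)=(s_0,0)+\e z$ there. Since $\kappa(s_0,0,0)=(x_{s_0},\xi_{s_0})$, Taylor's formula gives
\[
\frac{F-x_{s_0}}\e=dF(s_0,0)z+O(\e|z|^2),\qquad \frac{\chi-\chi(s_0,0)-\xi_{s_0}\cdot(F-x_{s_0})}h=q(z)+O(\e|z|^3),
\]
which defines $q$. All derivatives of these remainders are $O(\e\lr z^3)$, and $|F-x_{s_0}|\ge c\e|z|$. Solving \eqref{eq:T} for $u$ therefore produces a family $a^\e=a+O_\SSS(\e)$. The last claim follows from \eqref{eq:Tbounds}.
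\end{proof}

\chapter{A parametrix through caustics}\label{ch:C}

\section{Setting and main result}

\subsection{Bands}
Let $g_n$ be the normalized Hermite functions, with $g_{-1}=0$. For $n\ge1$, the operator $K$ acts as $\sqrt{2n}\,\sigma_1$ on the span of $(g_n,0)$ and $(0,g_{n-1})$, and it annihilates $(g_0,0)$. A translation in $y$ conjugates $P_0(s,\eta)$ to $\eta\sigma_3+\lambda K$. Hence $P_0(s,\eta)$ has the simple eigenvalues
\begin{equation}\label{eq:bands}
E_0=\eta,\qquad E_n=\sgn(n)\sqrt{\eta^2+2|n|\lambda(s)^2},\quad n\in\Z\setminus\{0\},
\end{equation}
with a real orthonormal eigenbasis
\[
e_n(s,\eta,y)=\frac1{\sqrt2}\begin{bmatrix}\sqrt{1+\p_\eta E_n}\ g_{|n|}(y+\mu\eta)\\ \sgn(n)\sqrt{1-\p_\eta E_n}\ g_{|n|-1}(y+\mu\eta)\end{bmatrix}.
\]
We may assume that $\Psi_0$ has phase $\theta_h=0$. Write its profile as $B_0a$ and expand
\begin{equation}\label{eq:an}
a(z,y)=\sum_{n\in\Z}\int e^{iz\eta}a_n(\eta)\,e_n(0,\eta,y)\,d\eta .
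\end{equation}
All derivatives of $a_n$ are $O(\lr{n,\eta}^{-\infty})$, and every sequence with this property occurs.

\subsection{Rays and phase}
Let $(s_t,\eta_t)$ be the Hamiltonian trajectory of $E_n$ that starts at $(0,\eta)$; we omit its dependence on $(n,\eta)$. Set $E=E_n(0,\eta)$ and $v=\p_\eta E$. For $n\ne0$, Hamilton's equations read $\dot s_t=\eta_t/E$ and $\dot\eta_t=-2|n|\lambda\lambda'(s_t)/E$, so $s_t$ solves \eqref{eq:ode}. Thus
\begin{equation}\label{eq:rays}
s_t=X(t,v),\qquad \eta_t=E\,\dot X(t,v).
\end{equation}
This also holds for $n=0$, where $v=1$. In particular $|s_t|\le t$. Define
\[
S=\int_0^t(\eta_\tau\dot s_\tau-E)\,d\tau,\qquad \phi_n=S+\eta_t(s-s_t)+\frac i2(s-s_t)^2,\qquad Z=\p_\eta\eta_t-i\p_\eta s_t .
\]
We have $\p_\eta S=\eta_t\p_\eta s_t$, since both sides vanish at $t=0$ and have the same time derivative. It follows that
\begin{equation}\label{eq:dphi}
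\p_\eta\phi_n=Z(s-s_t),\qquad \p_s\phi_n=\eta_t+i(s-s_t),\qquad \p_t\phi_n=-E+(\dot\eta_t-i\dot s_t)(s-s_t).
\end{equation}
The function $Z$ does not vanish, because the flow is a diffeomorphism. For a sequence of amplitudes $b=(b_n)$ we set
\[
\II[b](t,s,y)=\sum_{n\in\Z}\II_n[b],\qquad \II_n[b]=\psi(s)\int e^{i\phi_n/\e}\,b_n\,d\eta .
\]

\begin{theorem}\label{thm:param}
Uniformly for $t\in[0,T]$, the function $\Psi_t-\TT\II[b^0]$ is negligible, where
\begin{equation}\label{eq:b0}
b_n^0=\alpha\,a_n(\eta)\,e_n(s_t,\eta_t,y),\qquad \alpha=Z^{1/2}\exp\Big(-i\int_0^t\lr{e_n,We_n}(s_\tau,\eta_\tau)\,d\tau\Big).
\end{equation}
The square root is continuous in $t$ and equals $1$ at $t=0$.
\end{theorem}

\section{Amplitudes}

Let $\RR$ be the space of sequences $b_n(t,s,\eta,y)$ on $[0,T]\times I\times\R^2$ whose derivatives are all $O(\lr{n,\eta,y}^{-\infty})$. Let $\RR_0$ consist of those that do not depend on $s$. Then $\II$ maps $\RR$ to $\BB$, uniformly in $t$. We call a function \emph{tempered} if each of its derivatives is bounded by a power of $\lr{n,\eta}$.

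\begin{lemma}\label{lem:amp}
(i) The functions $s_t,\eta_t,Z^{\pm1},\alpha^{\pm1}$ are tempered. So is $e=e_n(s_t,\eta_t,\cdot)$, in each Schwartz seminorm.

(ii) Let $L_0=P_0(s_t,\eta_t)-E$. Its inverse on $e^\perp$, extended by zero on $e$ and denoted $L_0^{-1}$, is continuous on $\RR_0$.

(iii) If $b\in\RR_0$, then $\|\II[b]\|_{L^\infty}\le C$ and $\|\II[b]\|_{L^2}\le C\e^{1/2}$.
\end{lemma}

\begin{proof}
1. For $n\ne0$ put $\omega_n=\sgn(n)\sqrt{2|n|}$. In the variables $(s,\zeta)=(s,\eta/\omega_n)$, the Hamiltonian field of $E_n$ is $(\zeta,-\lambda\lambda')/\sqrt{\zeta^2+\lambda^2}$. This field is independent of $n$ and Lipschitz on $I\times\R$. By Gronwall's lemma, two trajectories that start at $(0,\eta)$ and $(0,\tilde\eta)$ satisfy
\begin{equation}\label{eq:sep}
|s_t-\tilde s_t|+|\eta_t-\tilde\eta_t|\ge c\lr n^{-1/2}|\eta-\tilde\eta| .
\end{equation}
This is also true for $n=0$. In particular $|Z|\ge c\lr n^{-1/2}$. Now (i) follows from \eqref{eq:rays}, the smoothness of $X$ on $[0,T]\times[-1,1]$, the bound $1-(\p_\eta E_n)^2\ge c\lr\eta^{-2}$ for $n\neq0$, and the fact that $\lr{e_n,We_n}$ is real.

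2. At $(s_t,\eta_t)$ we have $L_0^{-1}b_n=\sum_{n'\ne n}(E_{n'}-E_n)^{-1}\lr{e_{n'},b_n}e_{n'}$. Translation in $y$ by a tempered amount preserves $\RR_0$, and Hermite coefficients of Schwartz functions decay rapidly. So all derivatives of $\lr{e_{n'},b_n}$ are $O(\lr{n',n,\eta}^{-\infty})$. By \eqref{eq:bands}, $|E_{n'}-E_n|\ge c\lr{n',n,\eta}^{-1}$. This proves (ii).

3. The $L^\infty$ bound is clear. A Gaussian integral gives
\[
\Big|\int_\R e^{i\phi_n(\eta)/\e}\,\overline{e^{i\phi_n(\tilde\eta)/\e}}\,ds\Big|=\sqrt{\pi\e}\,\exp\Big(-\frac{|s_t-\tilde s_t|^2+|\eta_t-\tilde\eta_t|^2}{4\e}\Big).
\]
By \eqref{eq:sep} and Schur's test, $\|\II_n[b]\|_{L^2}^2\le C\e\lr n^{1/2}\|b_n\|^2_{L^2_{\eta,y}}$. We take square roots and sum over $n$.
\end{proof}

\section{Transport equations}

\begin{lemma}\label{lem:wkb}
Let $a^\e=a+O_\SSS(\e)$ and $N\ge2$. There is $b^\e=b^0+O_{\RR_0}(\e)$ such that $u=\II[b^\e]$ satisfies
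\[
\Big(\e D_t+\sum_{j<N}\e^jP_j\Big)u=O_\BB(\e^N),\qquad u|_{t=0}=\psi(s)\,a^\e(s/\e,y)+O_\BB(\e^N).
\]
Each estimate is linear in finitely many seminorms of $a$ and $(a^\e-a)/\e$. Its constant depends only on $T$, $N$, $\psi$ and bounds on $I$ for finitely many derivatives of $\lambda^{\pm1}$, $\mu$ and the coefficients of the $P_j$.
\end{lemma}

\begin{proof}
1. Write $b\in\RR$ as $b|_{s=s_t}+(s-s_t)\tilde b$, with $\tilde b\in\RR$. By \eqref{eq:dphi} and an integration by parts,
\begin{equation}\label{eq:ibp}
\II[b]=\II\big[b|_{s=s_t}\big]+i\e\,\II\big[\p_\eta(\tilde b/Z)\big].
\end{equation}
Derivatives of $\psi$ are supported where $|s-s_t|\ge1$, so they produce exponentially small terms. Differentiating under the integral and iterating \eqref{eq:ibp}, we get continuous operators $L_j$ on $\RR_0$ with
\[
\Big(\e D_t+\sum_{j<N}\e^jP_j\Big)\II[b]=\sum_{j<N}\e^j\,\II[L_jb]+O_\BB(\e^N),\qquad b\in\RR_0 .
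\]
To compute the first two, expand $\p_t\phi_n+\Sigma\,\p_s\phi_n+\lambda K=L_0+Q_1(s-s_t)+Q_2(s-s_t)^2+\cdots$. By \eqref{eq:dphi}, $L_0$ is the operator of Lemma \ref{lem:amp}, and
\[
Q_1=\dot\eta_t-i\dot s_t+\Sigma'\eta_t+\lambda'K+i\Sigma,\qquad 2Q_2=\Sigma''\eta_t+\lambda''K+2i\Sigma',
\]
with coefficients evaluated at $s_t$. Then
\[
L_1b=D_tb+P_1(s_t,\eta_t)b+i\p_\eta(Q_1b/Z)-i(\p_\eta s_t)\,Q_2b/Z .
\]

2. We claim that for scalar $f(t,\eta)$,
\begin{equation}\label{eq:transport}
\lr{e,L_1(fe)}=\alpha\,D_t(f/\alpha).
\end{equation}
Differentiating $P_0e_n=E_ne_n$ gives $\lr{e,\Sigma e}=\p_\eta E_n=\dot s_t$ and $\lr{e,(\Sigma'\eta_t+\lambda'K)e}=\p_sE_n=-\dot\eta_t$. Hence $\lr{e,Q_1e}=0$. The vector $e$ is real and $Q_1$ is a complex combination of real symmetric operators. Differentiating in $\eta$ therefore gives $2\lr{e,Q_1\p_\eta e}=-\lr{e,(\p_\eta Q_1)e}$. Also $\lr{e,\p_te}=0$. It follows that
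\[
\lr{e,L_1(fe)}=D_tf+f\lr{e,P_1e}+\frac{if}{2Z}\big\langle e,\big(\p_\eta Q_1-2(\p_\eta s_t)Q_2\big)e\big\rangle .
\]
From the formulas of Step 1, $\p_\eta Q_1-2(\p_\eta s_t)Q_2=\dot Z+Z\Sigma'$. The right side is thus
\[
D_tf+\Big(\frac{i\dot Z}{2Z}+\lr{e,We}\Big)f,
\]
which is \eqref{eq:transport}.

3. We now solve $L_0b^j+L_1b^{j-1}+\dots+L_jb^0=0$ for $j<N$. We have $L_0b^0=0$, and $\lr{e,L_1b^0}=0$ by \eqref{eq:transport}. Suppose that $b^0,\dots,b^{j-1}\in\RR_0$ are known and that $r^j=L_1b^{j-1}+\dots+L_jb^0$ is orthogonal to $e$. Set $b^j=f_je-L_0^{-1}r^j$. By \eqref{eq:transport}, the condition $\lr{e,r^{j+1}}=0$ prescribes $D_t(f_j/\alpha)$ as a rapidly decreasing function. We integrate it with $f_j=0$ at $t=0$. By Lemma \ref{lem:amp}, $b^j\in\RR_0$.

4. This gives an approximate solution $\II[\sum_{j<N}\e^jb^j]$, linear in $a$. At $t=0$ and $s=\e z$ we have $e^{i\phi_n/\e}=e^{iz\eta}e^{-\e z^2/2}$. By \eqref{eq:an}, the initial value is $\psi(s)(a+\e\mathcal Ea)(s/\e,y)$, where $\mathcal E$ is continuous on $\SSS$ uniformly in $\e$. To finish, we apply the construction to $\sum_{j<N}(-\e\mathcal E)^ja^\e$ in place of $a$. Every step loses finitely many seminorms and uses only the bounds listed in the statement.
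\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]
1. Take the first family $a^\e$ of Lemma \ref{lem:wp}, with $s_0=0$, and let $u$ be given by Lemma \ref{lem:wkb}. By Theorem \ref{thm:red}, $(hD_t+\Di)\TT u=O_{L^2}(\e^N)$. Duhamel's formula gives $\Psi_t-\TT u=O_{L^2}(\e^{N-2})$.

2. Let $\NN=1+|x|^2-h^2\Delta$. The commutator $[\Di,\NN]$ has Weyl symbol $\frac hi\{\di,|x|^2+|\xi|^2\}$, so $\|[\Di,\NN]f\|\le Ch\|\NN f\|$. The same inequality holds for $\NN_\delta=\NN(1+\delta\NN)^{-1}$, because $[\Di,\NN_\delta]=(1+\delta\NN)^{-1}[\Di,\NN](1+\delta\NN)^{-1}$. Gronwall's lemma and the limit $\delta\to0$ give $\|\NN\Psi_t\|\le C$.

Thus $\Psi_t$ is $O(h^{-3})$ in $H^2$, and so is $\TT u$ by \eqref{eq:T}. Since $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^2}$, the difference $\Psi_t-\TT u$ is negligible for large $N$. Finally, $\TT\II[b^\e-b^0]$ is negligible by Lemma \ref{lem:amp}(iii) and \eqref{eq:Tbounds}.
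\end{proof}

\chapter{Size of the dispersive wave}\label{ch:D}

\section{Conjugate times}

Let $J=\p_vX$. Differentiating \eqref{eq:ode} and using \eqref{eq:energy}, we get
\begin{equation}\label{eq:jacobi}
\frac d{dt}\Big(\frac{\dot J}{\lambda(X)^2}\Big)+\frac{1-v^2}{\lambda(0)^2}\,\ell''(X)\,J=0,\qquad J(0,v)=0,\quad \dot J(0,v)=1 .
\end{equation}
In particular $J=t+O(t^2)$ uniformly in $v$, so $T_\star>0$. Also $J(t,\pm1)>0$ for all $t>0$. The zeros of $J(\cdot,v)$ are simple. Hence $\{J=0,\ t>0\}$ is a countable union of smooth graphs $t=\tau_i(v)$ over compact intervals.

\begin{proof}[Proof of Theorem \ref{thm:k}]
1. Let $\tau(v)\in(0,\infty]$ be the first positive zero of $J(\cdot,v)$. As zeros are simple, $\tau$ is continuous from $[-1,1]$ to $(0,\infty]$. Its minimum is $T_\star$ and $\tau(1)=\infty$, so it takes every value $t\ge T_\star$. This proves (i).

2. We have $k(t)\ge3$ exactly when $J(t,v)=\p_vJ(t,v)=0$ for some $v$. By compactness such times form a closed set. Each is a critical value of some $\tau_i$. Critical points of $\tau_i$ at which some derivative is nonzero are isolated, hence countable. The others can be covered by $O(1/\delta)$ intervals of length $\delta$, whose images have length $O(\delta^N)$ for every $N$. This proves (ii).

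3. Since \eqref{eq:ode} is autonomous, $\dot X$ solves the differential equation in \eqref{eq:jacobi}. Suppose that $\lambda(0)=\sup\lambda$. If $v\ne0$, then $\dot X^2\ge v^2$ by \eqref{eq:energy}, and Sturm's separation theorem shows that $J$ has no second zero. If $v=0$, then $X=0$ and $\ddot J=-\ell''(0)J$ with $\ell''(0)\le0$, which gives the same conclusion.

Suppose instead that $\lambda$ exceeds $\lambda(0)$ on both sides of $0$. By Sard's theorem, there is a regular value $\Lambda>\lambda(0)$ such that the component of $\{\lambda<\Lambda\}$ containing $0$ is bounded. Choose $v$ with $1-v^2=\lambda(0)^2/\Lambda^2$. Then $\dot X^2=1-\lambda(X)^2/\Lambda^2$, so $X$ oscillates periodically between two simple turning points. Thus $\dot X$ has infinitely many positive zeros, and so does $J$ by Sturm's theorem. For periodic $\lambda$, these two cases are exhaustive.
\end{proof}

\section{Upper bounds}

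We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{S}: if $\Theta$ is real and $|\Theta^{(p)}|\ge\Lambda>0$ on an interval, with $p\ge2$, then on that interval
\begin{equation}\label{eq:vdc}
\Big|\int e^{i\Theta}g\Big|\le C_p\Lambda^{-1/p}\Big(\sup|g|+\int|g'|\Big).
\end{equation}
For $n\ne0$, the map $\eta\mapsto v$ is a diffeomorphism onto $(-1,1)$, and \eqref{eq:rays} gives
\begin{equation}\label{eq:v}
\p_\eta v=\frac{2|n|\lambda(0)^2}{E^3},\qquad \p_\eta s_t=J\,\p_\eta v,\qquad \p_\eta\eta_t=v\dot X+(1-v^2)\dot J .
\end{equation}
Moreover $\eta_t=\omega_n\Xi(t,v)$, where $\Xi=\lambda(0)\dot X/\sqrt{1-v^2}$ does not depend on $n$.

\begin{proof}[Proof of \eqref{eq:sharp} and of Theorem \ref{thm:main}(i)--(ii)]
1. Take $T\ge t$. For $n=0$ we have $\phi_0=\eta(s-t)+\frac i2(s-t)^2$. With $z=(s-t)/\e$,
\[
\II_0[b^0]=\psi(s)e^{-\e z^2/2}\,\tilde a_t(z,y),\qquad \tilde a_t(z,y)=\int e^{iz\eta}\,\alpha\,a_0(\eta)\,g_0\big(y+\mu(t)\eta\big)\,d\eta\begin{bmatrix}1\\0\end{bmatrix}.
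\]
We define $\Phi_t$ as the wavepacket of Lemma \ref{lem:wp} with $s_0=t$ and profile $B_t\tilde a_t$. It points along the first column of $U(t)$, which spans $\LL^-_{x_t,\xi_t}$. If $\Psi_0$ points along $\LL^+_{x_0,\xi_0}$, the first component of $a$ vanishes, so $a_0=0$. This proves (i). By Theorem \ref{thm:param} and \eqref{eq:Tbounds},
\begin{equation}\label{eq:rem}
\|\Psi_t-\Phi_t\|_{L^\infty}\le C+C\e^{-1}\sum_{n\ne0}\|\II_n[b^0]\|_{L^\infty}.
\end{equation}

2. For $n\ne0$ we integrate in the variable $v$. By \eqref{eq:v}, the new amplitude $b_n^0/|\p_\eta v|$ and its $v$-derivative are $O(|n|^{-\infty})$ on $(-1,1)$. The imaginary part of the phase is $(s-X)^2/2$, and $\p_v\operatorname{Re}\phi_n=\omega_n(s-X)\,\p_v\Xi$.

If $k(t)=\infty$, then \eqref{eq:sharp} already follows from \eqref{eq:rem}. Let $k=k(t)<\infty$. By compactness, it suffices to show that each $v_\star\in[-1,1]$ has a neighborhood whose subintervals contribute $O(\e^{1/(k+1)}|n|^{-\infty})$, uniformly in $(s,y)$.

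If $v_\star$ has order $1$, then $|J|\ge c$ nearby, so $\int e^{-(s-X)^2/2\e}dv\le C\e^{1/2}$ there.

If $v_\star$ has order $j\in[2,k]$, then $|v_\star|<1$, and $\p_v\Xi(t,v_\star)\ne0$ because $Z\ne0$. We use $\Xi$ as a variable. Near $v_\star$,
\[
|\p_\Xi^{j+1}\operatorname{Re}\phi_n|=|\omega_n\p_\Xi^jX|\ge c .
\]
By Rolle's theorem $X$ has at most $j$ intervals of monotonicity there, so $e^{-(s-X)^2/2\e}$ has total variation at most $2j$. Now \eqref{eq:vdc} gives $O(\e^{1/(j+1)}|n|^{-\infty})$. This proves \eqref{eq:sharp}.

3. If every level set of $X(t,\cdot)$ has measure zero, the image of $dv$ under this map has a uniformly continuous distribution function. Then $\sup_s\int_{-1}^1e^{-(s-X)^2/2\e}dv\to0$, and \eqref{eq:rem} is $o(\e^{-1})$. If some level set has positive measure, then $J(t,\cdot)$ vanishes at its accumulation points. Hence some $\tau_i$ equals $t$ on a set of positive measure. This can happen for only countably many $t$, which proves (ii).
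\end{proof}

In Chapter \ref{ch:E} we will need the rate of dispersion for small times.

\begin{lemma}\label{lem:short}
There is $T_0\in(0,1]$ such that $\sum_{n\ne0}\|\II_n[b^0]\|_{L^\infty}\le C(\e/t)^{1/2}$ for $0<t\le T_0$. The time $T_0$ is independent of $a$, and the constants are uniform in the sense of Lemma \ref{lem:wkb}.
\end{lemma}

\begin{proof}
For small $t$ we have $J\ge t/2$ and, by \eqref{eq:v}, $1/2\le\p_\eta\eta_t\le2$. In the variable $\zeta=\eta_t$,
\[
|\p_\zeta^2\operatorname{Re}\phi_n|=|\p_\zeta s_t|\ge ct\lr{n,\eta}^{-3},
\]
and the Gaussian factor has total variation at most $2$. We apply \eqref{eq:vdc} on each interval $l\le\eta\le l+1$ and sum over $l$ and $n$.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
1. The statement for one $j$ implies it for smaller $j$. So we take $j=k(t)$ if $k(t)<\infty$, and any $j\ge2$ otherwise. We work with the band $n=1$. There is $v_\star\in(-1,1)$ of order $k(t)$ at which $\p_\eta\eta_t\ne0$. Indeed, if $k(t)\ge2$ this follows from $Z\ne0$, and if $k(t)=1$ we take $v_\star$ close to $1$ and use \eqref{eq:v}.

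Let $s_\star,\eta_\star,S_\star$ be the values of $s_t,\eta_t,S$ at $v_\star$. In the local variable $\zeta=\eta_t-\eta_\star$,
\[
s_t=s_\star+c_0\zeta^j+O(\zeta^{j+1}),\qquad \operatorname{Re}\phi_1=S_\star+(\eta_\star+\zeta)(s-s_\star)-\int_0^\zeta(s_t-s_\star)\,d\zeta',
\]
with $c_0\ne0$ if $j=1$. Take $a_n=0$ for $n\ne1$. Take $a_1$ nonzero at $v_\star$, with support so small that $\zeta$ is a coordinate and $|s_t-s_\star|\le r_0/4$ on it. Put $\tilde b(\zeta,y)=b_1^0\,|d\eta/d\zeta|$.

Let $\mathbf u$ be a unit vector orthogonal to $\LL^-_{x_t,\xi_t}$. The two components of $e_1$ are linearly independent functions of $y$. So there is a compact interval $Y$ on which $\lr{\mathbf u,U(s_\star)\tilde b(0,y)}$ does not vanish.

2. Set $\delta=\e^{1/(j+1)}$, $s=s_\star+\delta^jz$ and $\zeta=\delta\theta$. For $f\in C_0^\infty(\R)$,
\begin{multline*}
\frac1\delta\int f(z)\,e^{-\frac i\e(S_\star+\eta_\star\delta^jz)}\big\langle\mathbf u,U(s)\II[b^0]\big\rangle\,dz\\
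=\int e^{-\frac i\e\int_0^{\delta\theta}(s_t-s_\star)d\zeta'}\Big(\int e^{iz\theta}f(z)\,e^{-\frac{(s-s_t)^2}{2\e}}\big\langle\mathbf u,U(s)\tilde b(\delta\theta,y)\big\rangle\,dz\Big)d\theta .
\end{multline*}
Since $\delta^j\le\e^{1/2}$, the $z$-derivatives of the Gaussian are bounded, and the inner integral is $O(\lr\theta^{-2})$. By dominated convergence, the expression tends to $c_f\lr{\mathbf u,U(s_\star)\tilde b(0,y)}$, uniformly in $y\in Y$. For $j\ge2$,
\[
c_f=\int e^{-ic_0\theta^{j+1}/(j+1)}\int e^{iz\theta}f(z)\,dz\,d\theta .
\]
This is nonzero for some $f$, because the Fourier transform is injective on tempered distributions. For $j=1$ the integrand has the extra factor $e^{-(z-c_0\theta)^2/2}$. The $\theta$-integral is then a nonzero Gaussian integral, and again some $f$ has $c_f\ne0$. Fix such an $f$, supported in $[-C_0,C_0]$.

3. Let $\Omega=F\big(\{|s-s_\star|\le C_0\delta^j,\ r\in\e Y\}\big)$. Its area is comparable to $\e\delta^j$. Any other preimage of a point of $\Omega$ has $|s-s_\star|\ge r_0/2$, so it contributes an exponentially small term to \eqref{eq:T}. By Step 2 and Theorem \ref{thm:param},
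\[
\frac1{|\Omega|}\int_\Omega|\lr{\mathbf u,\Psi_t}|\,dx\ \ge\ c\,\frac\delta\e=c\,h^{-\frac12+\frac1{2j+2}} .
\]
A decomposition as in (iii) would bound this mean by $o(\delta/\e)+o(\delta^{1/2})|\Omega|^{-1/2}=o(\delta/\e)$, a contradiction.
\end{proof}

\chapter{Domain walls over long times}\label{ch:E}

We now prove Theorem \ref{thm:wall}. We may assume that $h$ is small, since otherwise $R_t=0$ works.

\section{Decoupling of the Hermite blocks}\label{sec:dec}

\subsection{The reduced operator}
Write $\dot x_s=(\cos\theta(s),\sin\theta(s))$. Let $\varkappa=\theta'$ be the curvature and $\nu=\dot x_s^\perp=-\nabla m/|\nabla m|$. The functions $\varkappa$ and $\lambda^{\pm1}$ belong to $C_b^\infty(\R)$. Lemma \ref{lem:coord} holds with
\[
U=e^{-i\theta\sigma_3/2}e^{-i\pi\sigma_2/4},\qquad w=\nu/\lambda,\qquad \mu=0,\qquad \chi=0,
\]
because conjugation by $U$ sends $\dot x_s\cdot\sigma$, $\nu\cdot\sigma$, $\sigma_3$ to $\sigma_3$, $\sigma_2$, $-\sigma_1$.

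By \eqref{eq:wall}, the curve $\gamma$ has a tubular neighborhood of uniform width. So we may define $\TT$ by \eqref{eq:T} along all of $\gamma$, with a single term. If $\gamma$ is a loop of length $L$, then $U(s+L)=-U(s)$. In that case $\TT$ acts on functions with $u(s+L,y)=-u(s,y)$, norms are taken over one period, and functions of $s\in\R$ such as $a(s/\e,y)$ are replaced by their antiperiodizations. The bounds \eqref{eq:Tbounds} still hold, and so does Lemma \ref{lem:wp}, without $\psi$ and uniformly in $s_0\in\R$.

In the coordinates $x=x_s+d\,\nu(s)$, the Jacobian is $g=1-\varkappa d$. Conjugating by $g^{-1/2}U$ turns $\Di$ into
\[
\sigma_3\,g^{-1/2}hD_s\,g^{-1/2}+\sigma_2\,hD_d-m\sigma_1 .
\]
Here the two terms of order zero cancel, since $\sigma_3U^*U'=-\varkappa\sigma_2/2$ and $g^{1/2}\p_dg^{-1/2}=\varkappa/(2g)$. The substitution $y=\lambda d/\e$, with its density factor $\lambda^{1/2}$, replaces $D_s$ by $D_s+\frac{\ell'}2(yD_y+D_yy)$. Up to derivatives of $\vartheta$, we therefore have $\Di\TT=\e\TT(P_0+\e P_1+\e^2\tilde P)$, with
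\[
P_0=\sigma_3\,\e D_s+\lambda K,\qquad P_1=\frac{\ell'}2(yD_y+D_yy)\sigma_3+\frac\varkappa\lambda\,y\sigma_3\,\e D_s-\frac{\nabla^2m(\nu,\nu)}{2\lambda^2}\,y^2\sigma_1 .
\]
The operator $\tilde P$ has order one in $(\e D_s,D_y)$, with coefficients $O(\lr y^3)$ on $|\e y|\le r_0$.

\subsection{The model evolution}
For $f\in\C^2$ write $f\otimes G_n=(f^{(1)}g_n,f^{(2)}g_{n-1})$. These vectors form the \emph{block} $\ker(K^2-2n)$, $n\ge0$. Let $u$ solve $(\e D_t+P_0)u=0$ with $u|_{t=0}=a(s/\e,y)$. Then $u=\sum_{n\ge0}f_n(t,s)\otimes G_n$, where $f_0(t,s)=f_0(0,s-t)$ and
\[
(\e D_t+\DD_n)f_n=0,\qquad \DD_n=\sigma_3\,\e D_s+\sqrt{2n}\,\lambda(s)\sigma_1,\qquad n\ge1 .
\]
From $\e D_s=\sigma_3(\DD_n-\sqrt{2n}\lambda\sigma_1)$ we get by induction
\begin{equation}\label{eq:powers}
(\e D_s)^p=\sum_{j\le p}c_{pj}(s)\,\DD_n^j,\qquad c_{pj}=O(n^p)\ \text{ in }C_b^\infty .
\end{equation}
The norms $\|\DD_n^jf_n\|_{L^2}$ are conserved. Hence, uniformly in $t\in\R$,
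\begin{equation}\label{eq:norms}
\|\DD_n^jf_n\|_{L^2}+\|(\e D_s)^jf_n\|_{L^2}=O(\e^{1/2}n^{-\infty}),\qquad \|y^aD_y^b(\e D_s)^cu\|_{L^2}=O(\e^{1/2}).
\end{equation}

\begin{proof}[Proof of \eqref{eq:long}]
1. Express $P_1$ in terms of $y\pm\p_y$. Its three terms shift the block index by $\pm2$, by $\pm1$, and by $\pm1$ or $\pm3$, respectively. Thus $P_1$ has no diagonal block:
\begin{equation}\label{eq:offdiag}
P_1=\sum_{0<|j|\le3}C_j,\qquad [K^2,C_j]=2jC_j,
\end{equation}
where the $C_j$ are polynomial operators with coefficients in $C_b^\infty$. Let $\mathcal G$ be the polynomial operator with symbol
\[
\mathcal G(s,\eta)=-\sum_j\frac{P_0C_j+C_jP_0}{2j\lambda^2}.
\]
At the level of symbols, $P_0^2=\eta^2+\lambda^2K^2$, so $[P_0,\mathcal G]=-\sum_j[P_0^2,C_j]/(2j\lambda^2)=-P_1$. At the level of operators, $[P_0,\mathcal G]+P_1$ is $\e$ times a polynomial operator with uniformly bounded coefficients. By \eqref{eq:norms} and \eqref{eq:Tbounds},
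\[
(hD_t+\Di)\,\TT(1+\e\mathcal G)u=O_{L^2}(\e^3),\qquad \e\,\TT\mathcal Gu=O_{L^2}(\e),
\]
uniformly in $t$. Lemma \ref{lem:wp} and Duhamel's formula give $\Psi_t=\TT u+O_{L^2}(\e\lr t)$.

2. By \eqref{eq:offdiag}, $\lr{e_n,We_n}=0$, so $\alpha=Z^{1/2}$ in \eqref{eq:b0}. In particular $\tilde a_t$ is the projection of $a$ on the block $n=0$, for every $t$. Lemma \ref{lem:wp} gives $\TT(f_0\otimes G_0)=\Phi_t+O_{L^2}(\e)$, and the formula for $U$ shows that $\Phi_t$ is the edge state of \cite{BB}. We set
\begin{equation}\label{eq:R}
R_t=\TT\sum_{n\ge1}f_n\otimes G_n,\qquad\text{so that}\qquad \|R_t\|_{L^\infty}\le C\e^{-1}\sum_{n\ge1}\|f_n(t)\|_{L^\infty},
\end{equation}
since Hermite functions are uniformly bounded. Sobolev's inequality and \eqref{eq:norms} give $\|f_n(t)\|_{L^\infty}=O(n^{-\infty})$, which completes the proof.
\end{proof}

\section{The averaged estimate}

\begin{proof}[Proof of Theorem \ref{thm:wall}(i)]
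1. We first work on the whole line. We claim that there are $N,C$ and $T_0\in(0,1]$ such that for all $n\ge1$, $s_0\in\R$ and $\varphi\in C_0^N((-1,1),\C^2)$,
\begin{equation}\label{eq:disp}
\Big\|e^{-it\DD_n/\e}\varphi\Big(\frac{\cdot-s_0}\e\Big)\Big\|_{L^\infty}\le Cn^N\|\varphi\|_{C^N}\Big(\frac\e t\Big)^{1/2},\qquad 0<t\le T_0 .
\end{equation}
By density we may take $\varphi$ smooth. Apply Lemmas \ref{lem:wkb} and \ref{lem:short} with $T=1$, $\lambda(\cdot+s_0)$, $\mu=0$, $P_j=0$ for $j\ge1$, and $a^\e=a=\varphi\otimes G_n$. Here $a_0=0$, and the constants do not depend on $s_0$. In the rest of this step, all bounds carry a factor $n^N\|\varphi\|_{C^N}$.

The $n$-th block of $\II[b^\e]$ is $O((\e/t)^{1/2})$ in $L^\infty$. It satisfies the equation and the initial condition up to $O_{L^2}(\e^4)$, so it differs from the exact solution by $O_{L^2}(\e^3)$. Both functions have $s$-derivative $O_{L^2}(\e^{-1})$. Their difference is therefore $O_{L^\infty}(\e)$, which proves \eqref{eq:disp}.

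2. For $t$ in an interval $\Delta$ of length $T_0$, let $\Theta_t=\e^{-1}\varphi_t((\cdot-s(t))/\e)$, where $s(t)$ and $\varphi_t$ are measurable in $t$ and $\|\varphi_t\|_{C^N}\le1$. Fix $t_0\in\Delta$. By \eqref{eq:disp} and the Hardy--Littlewood--Sobolev inequality,
\[
\Big\|\int_\Delta\varrho(t)\,e^{i(t-t_0)\DD_n/\e}\Theta_t\,dt\Big\|_{L^2}^2\le\frac{Cn^N}{\e^{1/2}}\iint\frac{|\varrho(t)\varrho(t')|}{|t-t'|^{1/2}}\,dt\,dt'\le\frac{Cn^N}{\e^{1/2}}\|\varrho\|_{L^{4/3}}^2 .
\]
We pair the integral on the left with $\DD_n^jf_n(t_0)$. By \eqref{eq:norms} and duality,
\begin{equation}\label{eq:pair}
\big\|\lr{\Theta_t,\DD_n^jf_n(t)}\big\|_{L^4(\Delta)}=O(\e^{1/4}n^{-\infty}).
\end{equation}
For a loop we take $s(t)\in[0,L]$. Since $\DD_n$ propagates at speed at most $1$, the integral is supported in $[-2,L+2]$, and \eqref{eq:pair} remains valid.

3. Let $\varphi^1\in C_0^N(-1,1)$ be the product of $z_+^{N+1}/(N+1)!$ with a cutoff equal to $1$ near $0$. Then $\delta_0=\p_z^{N+2}\varphi^1+\varphi^0$ with $\varphi^0\in C_0^\infty(-1,1)$, so
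\[
f_n(t,s)=\int\Big(\varphi^0(z)f_n+\varphi^1(z)(-\e\p_s)^{N+2}f_n\Big)(t,s+\e z)\,dz .
\]
By \eqref{eq:powers}, each component of $f_n(t,s(t))$ is a sum of boundedly many pairings as in \eqref{eq:pair}, with coefficients $O(n^{N+2})$. Choose $s(t)$ so that $|f_n(t,s(t))|\ge\frac12\|f_n(t)\|_{L^\infty}$. Then $\|f_n\|_{L^4(\Delta;L^\infty)}=O(\e^{1/4}n^{-\infty})$, uniformly in $\Delta$. Together with \eqref{eq:R}, this gives the bound $C\e^{-3/4}=Ch^{-3/8}$.
\end{proof}

\section{Constant slope}

We use the third derivative test \cite[Theorem 5.11]{T}. If $\Theta$ is real and $\Lambda\le|\Theta'''|\le C\Lambda$ on an interval of length $D\ge1$, then the sum of $e^{2\pi i\Theta(l)}$ over the integers $l$ in that interval is
\begin{equation}\label{eq:third}
O\big(D\Lambda^{1/6}+D^{1/2}\Lambda^{-1/6}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wall}(ii)]
1. When $\lambda$ is constant and $\gamma$ is unbounded, the Fourier transform gives
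\[
f_n(t,s)=\sum_\pm\int e^{i(s\eta\mp tE_n(\eta))/\e}\,c_n^\pm(\eta)\,d\eta,
\]
where all derivatives of $c_n^\pm$ are $O(\lr{n,\eta}^{-\infty})$. Since $E_n''=2n\lambda^2/E_n^3$, the bound \eqref{eq:vdc} on unit intervals gives $\|f_n(t)\|_{L^\infty}=O((\e/t)^{1/2}n^{-\infty})$. We conclude by \eqref{eq:R}.

2. For a loop, Poisson's formula replaces $\int d\eta$ by $\frac{2\pi\e}L$ times the sum over $\eta=\frac{2\pi\e}L(l+\frac12)$, $l\in\Z$. The terms with $|\eta|\le\e$ contribute $O(\e n^{-\infty})$. We split the others into dyadic ranges $\delta<\pm\eta\le2\delta$, with $\delta\ge\e$.

We have $E_n'''=-6n\lambda^2\eta/E_n^5$. On each range, the third derivative of the phase with respect to $l$ is therefore comparable to
\[
\Lambda=t\e^2\delta\,n\,(n+\delta^2)^{-5/2}.
\]
The range has length $O(\delta/\e)$ in $l$. By \eqref{eq:third}, $\e$ times the exponential sum over any subinterval is at most
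\[
C\lr{n,\delta}^{C}\big(\delta^{7/6}t^{1/6}\e^{1/3}+\delta^{1/3}t^{-1/6}\e^{1/6}+\e\big)\le C'\lr{n,\delta}^{C'}\delta^{1/3}\e^{1/6},\qquad 1\le t\le\e^{-1}.
\]
The supremum and the variation of $c_n^\pm$ on the range are $O(\lr{n,\delta}^{-\infty})$. Summing by parts, and then over dyadic $\delta$, gives $\|f_n(t)\|_{L^\infty}=O(\e^{1/6}n^{-\infty})$. By \eqref{eq:R}, $\|R_t\|_{L^\infty}\le C\e^{-5/6}=Ch^{-5/12}$.
\end{proof}

\section{A refocusing wall}

\begin{proof}[Proof of Theorem \ref{thm:wall}(iii)]
1. Choose $\lambda\in C_b^\infty(\R)$ with $\lambda\ge1$ and
\[
\lambda(s)=\frac1{\cos(s+\frac12)}\quad\text{for }|s+\tfrac12|\le1 .
\]
Let $m(x)=-\lambda(x_1)^2\tanh x_2$, where $x_1,x_2$ are the coordinates of $x$. This wall satisfies \eqref{eq:wall}. The integral curve from the origin is $s\mapsto(s,0)$, and the invariant along it is $\lambda(s)$.

As long as $|X+\frac12|\le1$, equation \eqref{eq:ode} says that $Y=\sin(X+\frac12)$ solves $\ddot Y=-Y$. Thus
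\[
\sin\big(X+\tfrac12\big)=\sin\tfrac12\,\cos t+v\cos\tfrac12\,\sin t .
\]
For $|v|\le\frac12$ the right side has modulus at most $0.7<\sin1$, so the formula holds for all $t$. For these $v$, \eqref{eq:rays} gives
\[
(s_\pi,\eta_\pi)=(-1,-\eta),\qquad (s_{2\pi},\eta_{2\pi})=(0,\eta).
\]
At both times $S$ is independent of $\eta$, because $\p_\eta S=\eta_t\p_\eta s_t=0$.

2. Let $\Psi_0$ correspond to $a_n=0$ for $n\ne1$ and to a nonzero $a_1\ge0$ supported in $\{|v|<\frac12\}$. By Step 1,
\[
\II[b^0](\pi,s,y)=e^{iS/\e}\,\psi(s)\,e^{-\e z^2/2}\,\tilde a(z,y),\qquad z=\frac{s+1}\e,
\]
with $\tilde a\in\SSS$ independent of $\e$. By Theorem \ref{thm:param} and Lemma \ref{lem:wp}, $\Psi_\pi$ is a wavepacket centered at $(-1,0)$, up to a negligible function.

At $t=2\pi$ we have $Z=1$. Since $\alpha=Z^{1/2}$ by \S\ref{sec:dec}, $\alpha$ is a constant sign on $\{|v|<\frac12\}$. Hence $\Psi_{2\pi}=e^{i\theta_h}\Psi_0+O_{L^2}(\e)$ for some real $\theta_h$. By unitarity,
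\begin{equation}\label{eq:revival}
\|\Psi_{2\pi j}-e^{ij\theta_h}\Psi_0\|_{L^2}\le Cj\e,\qquad j\ge1 .
\end{equation}

3. Let $\Psi'_t$ be the solution with $\Psi_0'=h^{-1/2}e^{-|x|^2/2h}\,\mathbf u$, where $\mathbf u$ is the second column of $U(0)$. This vector spans $\LL^+$, so the edge state of $\Psi'_t$ vanishes. The coefficient of $\Psi_0'$ on the band $n=1$ is a positive multiple of $e^{-\eta^2/2}\sqrt{1-v}$. Hence $c=|\lr{\Psi_0,\Psi_0'}|$ is positive and independent of $h$. For $t=2\pi j$, \eqref{eq:revival} and unitarity give
\[
|\lr{\Psi_0,\Psi_t'}|\ge c-Cj\e .
\]
On the other hand, $\|\Psi_0\|_{L^1}=O(\e)$. If \eqref{eq:conj} held for $\Psi'_t$, we would have
\[
|\lr{\Psi_0,\Psi_t'}|\le Cj\e+C\e^{1-2\beta}j^{-1/2}.
\]
Take $j=\lfloor\delta/\e\rfloor$, with $\delta>0$ fixed and $2C\delta<c$. Then $c-2C\delta\le C_\delta\,\e^{3/2-2\beta}$. For $\beta<3/4$ this is false when $\e$ is small.
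\end{proof}

\end{document}
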